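\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nis}{\mathrm{nis}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Test}{\mathbf{Test}}

\title{A Square-Root Threshold for Dynamic Weight Approximation\\ of Minimum Spanning Forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a fully dynamic graph with $n$ vertices, none of them isolated, and edge weights in $[1,W]$. We determine, up to polylogarithmic factors, the largest $W$ for which the weight of a minimum spanning forest (MSF) can be approximated in constant time per update. It is $\sqrt n$.

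(1) For $W\le\sqrt n/\polylog n$, we give a Monte Carlo algorithm that maintains a $(1+\eps)$-approximation with $O(1)$ update time. The bound is worst-case on sparse graphs and amortized in general. Constant time was previously known only for constant $W$.

(2) For $\sqrt n\log^4 n\le W\le n$, every constant-factor approximation needs $\Omega(\log(W/\sqrt n))$ amortized cell probes, even if each answer may be wrong with probability $1/3$. This is $\Omega(\log n)$ for $W=n^{1/2+\delta}$. If errors are not allowed, we prove a bound of $\Omega(\log W)$ for all $W\le n$.

The same threshold $\sqrt n$ holds for the additive error in counting connected components. Our lower bound method also extends a theorem of P\u{a}tra\c{s}cu and Thorup to bounded-error data structures: for dynamic connectivity, update time $o(\log n)$ forces query time $n^{1-o(1)}$.
\end{abstract}

\section{Introduction}

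Keeping track of a minimum spanning forest (MSF) while a graph changes is one of the oldest problems in dynamic graph algorithms. A \emph{fully dynamic} algorithm receives edge insertions, edge deletions and queries in any order, and its main cost measure is the time per update. An MSF of an $n$-vertex graph can be maintained in $O(\log^4n/\log\log n)$ amortized time \cite{HLT,HRW} and, with randomization, in polylogarithmic worst-case time \cite{MPY}. P\u{a}tra\c{s}cu and Demaine \cite{PD} proved that $\Omega(\log n)$ time per operation is necessary, even if a query only asks for the exact weight $M$ of an MSF.

Henzinger and Peng \cite{HP} asked whether this barrier remains when $M$ only has to be approximated. Suppose the weights lie in $[1,W]$, and call a value within $\eps M$ of $M$ a \emph{$(1+\eps)$-approximation}. They gave a deterministic algorithm with update time $O(\eps^{-3}W^2\log W)$. They also gave a randomized algorithm with update time $O(\eps^{-4}\log W)$ for $W$ up to about the sixth root of the number of edges; on connected graphs their analysis reaches $W\approx n^{1/3}$. Their lower bounds, on the other hand, need $W$ to be at least proportional to the number of non-isolated vertices. So on connected graphs, constant update time was known only for constant $W$, and it was not ruled out for any $W=o(n)$.

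We locate the boundary. Table~\ref{tab} summarizes the results.

\begin{table}[h]
\centering
\begin{tabular}{l|l|l}
\hline
 & known \cite{HP} & this paper\\
\hline
Monte Carlo, upper bound & $O(\log W)$ for $W\le n^{1/3}/\polylog n$ & $O(1)$ for $W\le\sqrt n/\polylog n$\\
Monte Carlo, lower bound & $\Omega(\log n)$ for $W=\Omega(n)$ & $\Omega(\log\frac{W}{\sqrt n})$ for $W\ge\sqrt n\log^4n$\\
\hline
zero error, upper bound & $O(W^2\log W)$ & \\
zero error, lower bound & $\Omega(\log n)$ for $W=\Omega(n)$ & $\Omega(\log W)$\\
\hline
\end{tabular}
\caption{Time per operation for approximating $M$ on sparse connected graphs, for constant $\eps$ and $W=O(n)$.}
\label{tab}
\end{table}

Let $m$ and $\nis$ be the current numbers of edges and of non-isolated vertices. ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$. Our algorithmic result is the following.

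\begin{theorem}\label{thm:upper}
Let $\eps\in(0,1)$. In each of the following cases there is a fully dynamic algorithm that answers a query in $O(1)$ time and, with high probability, returns a $(1+\eps)$-approximation of $M$.
\begin{enumerate}
\item[(a)] If $W^2m\log^3n=O(\eps^3\,\nis^2)$ at all times, the worst-case update time is $O(1)$, and the adversary may be adaptive.
\item[(b)] If $\nis\ge n/2$ at all times and $W\le\eps^2\sqrt n/\log^6n$, the amortized update time is $O(1)$ against an oblivious adversary, for any number of edges.
\end{enumerate}
\end{theorem}

For constant $\eps$ and connected graphs with $O(n)$ edges, part (a) covers $W=O(\sqrt n/\log^{3/2}n)$. Our main result shows that $\sqrt n$ cannot be improved by more than a polylogarithmic factor. All our lower bounds are in the cell-probe model with $O(\log n)$-bit cells.

\begin{theorem}\label{thm:lower}
Let $\rho\ge1$ be a constant and let $\sqrt n\log^4n\le W\le n$. Suppose a data structure answers each query, with probability at least $2/3$, by a value in $[M/\rho,\rho M]$. Then its amortized expected time per operation is $\Omega(\log(W/\sqrt n))$. This holds even if the graph is always connected, has bounded degree, and uses only the weights $1$ and $W$.
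\end{theorem}

Thus, for every constant $\delta>0$, the problem takes constant time at $W=n^{1/2-\delta}$ and at least logarithmic time at $W=n^{1/2+\delta}$. The constant-time range disappears if errors are forbidden.

\begin{theorem}\label{thm:zero}
For every constant $\rho\ge1$ there is a constant $W_0$ such that the following holds for $W_0\le W\le n$. Every deterministic or Las Vegas data structure that answers each query by a value in $[M/\rho,\rho M]$ has amortized expected time $\Omega(\log W)$ per operation, on the same class of graphs.
\end{theorem}

Together with \cite{HP}, this shows that deterministic constant time is possible exactly when $W$ is bounded. It also separates Monte Carlo from Las Vegas algorithms: at $W=n^{1/3}$, the former need $O(1)$ time and the latter $\Omega(\log n)$.

The threshold also appears in unweighted graphs. The number of connected components (CCs) could be maintained in constant time with additive error $O(n^{2/3}\log^{2/3}n)$ \cite{HP}. We show that the right exponent is $1/2$.

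\begin{theorem}\label{thm:cc}
\begin{enumerate}
\item[(a)] The number of CCs can be maintained within additive error $O(\sqrt n\log^7n)$ in $O(1)$ amortized expected time per operation. Each answer is correct with high probability against an oblivious adversary.
\item[(b)] For $1\le K\le\sqrt n/\log^4n$, maintaining it within additive error $K$, with probability $2/3$ per query, takes $\Omega(\log(\sqrt n/K))$ amortized expected time per operation.
\end{enumerate}
\end{theorem}

The exact number can be maintained in $O(\log n(\log\log n)^2)$ amortized expected time \cite{HHKPT}. So allowing an error of $n^{1/2-\delta}$ saves at most a factor $O((\log\log n)^2)$ over that bound.

Finally, our method applies to connectivity queries. P\u{a}tra\c{s}cu and Thorup \cite{PT} proved the next statement for Las Vegas data structures.

\begin{theorem}\label{thm:conn}
Let $\delta>0$ be a constant. Suppose a fully dynamic connectivity structure answers each query correctly with probability at least $2/3$ and has amortized expected query time at most $n^{1-\delta}$. Then its amortized expected update time is $\Omega(\log n)$, even on disjoint unions of paths.
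\end{theorem}

Some gaps remain. We do not determine the polylogarithmic factor at the threshold. For $n^{1/2+\delta}\le W\le n$, the upper bound obtained from \cite{HK,HHKPT} is $O(\log^2n(\log\log n)^2)$, against our $\Omega(\log n)$. We also do not improve the deterministic upper bound.

\subsection{Our techniques}

{\bf The algorithm.} An update changes $M$ by at most $W$, and $M=\Omega(n)$, so an estimate stays valid for about $n/W$ updates. As in \cite{GP,HP}, we recompute the estimate periodically. We use a variant of the sampling method of Chazelle, Rubinfeld and Trevisan \cite{CRT} that handles all weights at once and takes about $W$ steps on a sparse graph. The two quantities balance at $W=\sqrt n$. Dense graphs are reduced to sparse ones with the decremental certificates of Aamand et al.\ \cite{AKL}.

\medskip\noindent
{\bf The lower bound.} We use the graph of \cite{PD}, in which layers of $k$ vertices are joined by permutations. For $k\approx n/W$, an approximation of $M$ tells whether the product of these permutations is the identity or a random permutation. The difficulty is that this question can be answered by following a \emph{single} path. The proofs in \cite{PD,PT} rely on the data structure verifying all $k$ paths, and some different argument is needed, because the bound is false for $k\gg\sqrt n$.

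We measure the cost on a sequence in which every product tested is random, so that the answers carry essentially no information. We then stop at a typical moment and run many \emph{hypothetical} tests, all from the same memory state. The proof has three steps.
\begin{enumerate}
\item The outcomes of these tests narrow the current products down to a short list. This is an argument in the style of the leftover hash lemma \cite{ILL}, and it uses Roichman's bound on the characters of the symmetric group \cite{Roi}.
\item If two adjacent time intervals probe few common cells, the outcome is a nonnegative combination of rectangles of small total weight. We adapt the separator simulation of \cite{PT}. Choosing the separator at random, in the spirit of zero-communication protocols \cite{KLLRX}, makes the combination exact, and this lets us handle errors.
\item On a large rectangle, the interleaved product of the updates of the two intervals is spread out, so it is rarely on a short list. This is a min-entropy version of the interleaved mixing studied by Gowers and Viola \cite{GV}, Shalev \cite{Sha}, and Derksen and Viola \cite{DV}.
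\end{enumerate}
Up to polylogarithmic factors, the first step uses $k$ tests of $k$ probes each. This cost is negligible for intervals with many more than $k^2$ edge updates. There are about $\log(n/k^2)$ such interval lengths, and each contributes a constant to the time per update.

\subsection{Other related work}

Henzinger and King \cite{HK} reduced maintaining an approximate MSF to $O(\log W/\eps)$ instances of dynamic connectivity. The connectivity lower bound of \cite{PD} tolerates polynomially small error probability. Alman, Wang and Yu \cite{AWY} extended it to error probability close to $1/2$, using an online model of communication. Their bound is on the total time of a sequence with about as many queries as updates. It does not cover rare queries, which is the situation that approximation creates.

\section{Preliminaries}

Graphs are simple and undirected, $n$ is sufficiently large, and logarithms are to base $2$. Our algorithms run on a word RAM that can draw a uniform random integer in constant time. Weights fit in $O(1)$ words, and we allow polynomial space. Adjacency lists, degrees and an array of the non-isolated vertices can then be updated in $O(1)$ time (see \cite{HP}). We write $\vol(S)$ for the sum of the degrees of the vertices in $S$.

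Every non-isolated vertex meets an MSF edge, so $M\ge\nis/2$. One update changes $M$ by at most $W$ and $\nis$ by at most $2$. Let $c(\theta)$ be the number of CCs of the graph formed by the non-isolated vertices and the edges of weight at most $\theta$. An MSF has exactly $c(\theta)-c(W)$ edges heavier than $\theta$. This gives the following form of an identity from \cite{CRT}:
\begin{equation}\label{eq:integral}
M=\int_0^W\bigl(c(\theta)-c(W)\bigr)\,d\theta .
\end{equation}

In the cell-probe model, cells and addresses have $w=O(\log n)$ bits, and the cost of an operation is the number of its probes (reads or writes). An operation sees its arguments, the cells it probes, and a random string that is fixed in advance and free to read. The initial memory state is arbitrary and may depend on the random string. Error probabilities and expected costs refer to fixed operation sequences.

Our hard sequences have $\Theta(n)$ operations. Since the initial state is arbitrary, they can be undone and repeated. So the lower bounds also hold if the total time may include an additive term that does not depend on the number of operations.

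\section{A Randomized Dynamic Algorithm}

We derive Theorem~\ref{thm:upper} from two lemmas, which are proved at the end of this section.

\begin{lemma}\label{lem:static}
Let $W,1/\eps\le n^{O(1)}$. Given the adjacency lists, the degrees and the array of non-isolated vertices of a graph with $m\ge1$ edges, a $(1+\eps)$-approximation of $M$ can be computed with high probability in worst-case time $O(\eps^{-2}W(m/\nis)\log^3n)$.
\end{lemma}

\begin{lemma}\label{lem:sparse}
Let $G$ be a fully dynamic graph whose weights take at most $L$ values. One can maintain a subgraph $H$ with $O(Ln\log^8n)$ edges such that, after any given update and with high probability, $H$ contains an MSF of $G$. The adversary is oblivious. The total time for $u$ updates, and hence the number of changes to $H$, is $O(u+m_0+n\polylog n)$, where $m_0$ is the initial number of edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
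(a) We compute a first estimate during preprocessing and then work in phases. At the start of a phase, a working copy of the graph is up to date. Let $\nu$ and $M_0$ be its values of $\nis$ and $M$, and put $\Delta=\lfloor\eps\nu/(40W)\rfloor$. The hypothesis and $m\ge\nu/2$ give $\eps\nu/W=\Omega(\log^3n)$, so $\Delta\ge1$.

The phase lasts for $2\Delta$ updates, each of which is first put in a queue. During the first $\Delta$ updates we leave the copy unchanged and run Lemma~\ref{lem:static} on it with accuracy $\eps/4$, doing an equal share of the work at each update. During each of the other $\Delta$ updates we apply two queued updates to the copy. At the end of the phase the queue is empty, and we publish the new estimate. The time per update is
\[
O\Bigl(1+\frac{Wm\log^3n}{\eps^2\nu\Delta}\Bigr)=O\Bigl(1+\frac{W^2m\log^3n}{\eps^3\nu^2}\Bigr)=O(1).
\]

The estimate is used until the end of the next phase, which starts with at most $\nu+4\Delta\le1.1\nu$ non-isolated vertices. The two phases together have at most $4.2\,\eps\nu/(40W)$ updates, and these change $M$ by at most $0.105\,\eps\nu\le0.21\,\eps M_0$. So the error is at most $0.46\,\eps M_0$, while $M\ge0.79M_0$. Each estimate uses fresh random bits on a frozen graph, and the bound on the drift holds for all update sequences. Hence the adversary may be adaptive.

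(b) Round each weight down to its leading $\lceil\log(8/\eps)\rceil+1$ bits. This changes $M$ by at most $\eps M/8$ and leaves $L=O(\eps^{-1}\log n)$ values. Maintain the subgraph $H$ of Lemma~\ref{lem:sparse} for the rounded weights. After every $\Delta=\lfloor\eps n/(40W)\rfloor$ updates of $G$, run Lemma~\ref{lem:static} on $H$ with accuracy $\eps/4$.

With high probability, $H$ has the same MSF weight and the same non-isolated vertices as the rounded graph. In that case the run takes $O(\eps^{-3}W\log^{12}n)$ time, and we abort it if it takes longer. The amortized cost is $O(1+\eps^{-4}W^2\log^{12}n/n)=O(1)$. If $M_0\ge n/4$ is the weight at the time of a run, then $M$ drifts by at most $\Delta W\le\eps M_0/10$ before the next run. The total error is at most $(\frac18+\frac14+\frac1{10})\eps M_0\le\eps M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:static}}

The estimator runs Prim's algorithm with a random budget.

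\begin{center}
\begin{tabular}{|p{0.93\textwidth}|}
\hline
\textsc{SampleWeight}($G$) \quad$\triangleright$ \textbf{An unbiased estimator of $M/\nis$}
\begin{enumerate}
\item Choose a non-isolated vertex $v$ and a number $U\in(0,1]$ uniformly at random. Set $B=\deg(v)/U$, $S=\{v\}$ and $X=0$.
\item While $\vol(S)\le B$:
\begin{enumerate}
\item if no edge leaves $S$, return $0$;
\item take a lightest edge leaving $S$, add its other endpoint to $S$, and set $X$ to the maximum of $X$ and the weight of this edge.
\end{enumerate}
\item Return $X$.
\end{enumerate}\\
\hline
\end{tabular}
\end{center}

Let $C_\theta(v)$ be the set of vertices reachable from $v$ by edges of weight at most $\theta$. The procedure exhausts $C_\theta(v)$ before it takes a heavier edge. So its output exceeds $\theta\ge0$ exactly when $\vol(C_\theta(v))\le B<\vol(C_W(v))$. Given $v$, this has probability
\[
\frac{\deg(v)}{\vol(C_\theta(v))}-\frac{\deg(v)}{\vol(C_W(v))}.
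\]
The average of this expression over $v$ is $(c(\theta)-c(W))/\nis$. By \eqref{eq:integral}, the output has mean $\mu=M/\nis\ge1/2$. It lies in $[0,W]$, so its variance is at most $W\mu$.

We scan the edges of a newly added vertex only after the loop condition has been checked. So at most $\min\{B,2m\}$ edges are scanned, which is at most $\deg(v)(1+\ln 2m)$ in expectation over $U$. With a binary heap, the expected time is $O((m/\nis)\log^2n)$.

By Chebyshev's inequality, the average of $\lceil40W/\eps^2\rceil$ samples is within $\eps\mu$ of $\mu$ with probability at least $19/20$. We abort such a group of samples when it exceeds $20$ times the bound on its expected time. A group then succeeds with probability at least $9/10$. We return $\nis$ times the median of $O(\log n)$ groups. Finally, it suffices to draw $U$ with $O(\log n)$ bits of precision, since this changes the mean by an arbitrarily small inverse polynomial. \qed

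\subsection{Proof of Lemma~\ref{lem:sparse}}

We use two known results.
\begin{itemize}
\item \cite[Theorem 1.2 with $c=1$]{AKL}. For a graph with $n$ vertices and $m$ edges that undergoes deletions, there is a Monte Carlo algorithm that maintains a subgraph with the same CCs, called a \emph{certificate}. It is correct with high probability and has total time $O(m+n\log^7n)$. The certificate undergoes $O(n\log^4n)$ insertions and deletions in total. (This also bounds its initial size, because all edges may be deleted.)
\item \cite{HLT}. Starting from an empty graph, an MSF can be maintained deterministically in $O(\log^4n)$ amortized time per update.
\end{itemize}

Let $B=n\lceil\log n\rceil^8$. We keep one \emph{buffer} for each weight value. A new edge enters the buffer of its weight, and the initial edges are inserted in the same way. When a buffer reaches $B$ edges, we empty it and start a certificate algorithm on this \emph{batch} of edges. A deleted edge is removed from its buffer, or from its batch and that batch's certificate. We maintain an MSF $F$ of the union of all certificates, and let $H$ consist of $F$ and the buffers. Then $H$ has at most $LB+n$ edges.

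A batch costs $O(B)$ time for its certificate and $O(n\log^4n\cdot\log^4n)=O(B)$ time for updating $F$. If a certificate algorithm exceeds its bounds, we stop it and regard it as failed. So every edge accounts for $O(1)$ time.

At any moment at most $n^2$ batches are nonempty, and with high probability all their certificates are correct. In that case the endpoints of each edge $e$ of $G$ are joined by buffer edges or certificate edges of the same weight as $e$. They are therefore joined in $H$ by edges no heavier than $e$. It follows that an MSF of $H$ is an MSF of $G$. \qed

\section{Lower Bounds}

\subsection{The product testing problem}\label{sec:problem}

Permutations act on the right, and $\cyc(\pi)$ is the number of cycles of $\pi$. For two tuples $x,y$ of $\ell$ elements of a group, their \emph{interleaved product} is
\[
x\circ y=x_1y_1x_2y_2\cdots x_\ell y_\ell .
\]

Let $k,s$ be positive integers, let $T$ be a power of two, and let $\Gamma=(S_k)^s$. The \emph{product testing problem} maintains elements $x_0,\dots,x_{T-1}\in\Gamma$, all initially the identity. Let $P=x_0x_1\cdots x_{T-1}\in\Gamma$ be their current product. There are two operations.
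\begin{itemize}
\item $\Set(i,x)$ sets $x_i=x$. It is called at most once for each $i$.
\item $\Test(\sigma)$, for $\sigma\in\Gamma$, accepts or rejects. It concerns the permutation $\sigma\circ P=\sigma_1P_1\cdots\sigma_sP_s\in S_k$.
\end{itemize}
A data structure is a \emph{tester} if, after every fixed sequence of operations,
\begin{enumerate}
\item[(T1)] each $\sigma$ with $\sigma\circ P=\id$ is accepted with probability at least $1-10^{-3}$, and
\item[(T2)] a uniformly random $\sigma$ is accepted with probability at most $10^{-3}$.
\end{enumerate}

Let $g\le T$ be a power of two. The \emph{hard sequence} has rounds $i=0,\dots,T-1$. Round $i$ calls $\Set(\mathrm{rev}(i),x)$ with a uniformly random $x$, where $\mathrm{rev}$ reverses the $\log T$ bits of $i$. If $g$ divides $i+1$, the round then calls $\Test(\sigma)$ with a uniformly random $\sigma$. All these choices are independent.

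\begin{theorem}\label{thm:test}
There is an absolute constant $c_0$ for which the following holds as $k\to\infty$. Let $s\ge c_0\log k$, let $w$ and $\log T$ be $O(\log k)$, and suppose that
\[
h=\log\frac{T}{g\,s\,k\log^2k}\longrightarrow\infty .
\]
Then every tester makes $\Omega(Tskh)$ probes in expectation on the hard sequence.
\end{theorem}

We prove this in Section~\ref{sec:prooftest}, after showing how graphs implement the two operations.

\paragraph{The graphs.} Given $n,k,s$, let $\Lambda=s(T+1)$, where $T$ is the largest power of two with $(\Lambda+1)k\le n$. Thus $T=\Theta(n/(sk))$. Write $x_{i,j}$ for the $j$-th coordinate of $x_i$, and list the $\Lambda$ permutations
\[
\sigma_1,x_{0,1},\dots,x_{T-1,1},\quad\sigma_2,x_{0,2},\dots,x_{T-1,2},\quad\dots,\quad\sigma_s,x_{0,s},\dots,x_{T-1,s}.
\]
Their product is $\sigma\circ P$. Take layers $V_0,\dots,V_\Lambda$, each a copy of $\{1,\dots,k\}$. If $\pi$ is the $j$-th permutation in the list, join each $v\in V_{j-1}$ to $v\pi\in V_j$. We use three versions of this graph.
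\begin{itemize}
\item The \emph{open graph} is the graph just described, with the remaining vertices isolated. The path from $v\in V_0$ ends at $v(\sigma\circ P)\in V_\Lambda$.
\item The \emph{closed graph} identifies $V_\Lambda$ with $V_0$ and attaches the remaining vertices as a path to one vertex of $V_0$. It has $\cyc(\sigma\circ P)$ CCs.
\item The \emph{weighted graph} is the closed graph with unit weights, together with a path of weight-$W$ edges through $V_0$. It is connected, and
\begin{equation}\label{eq:M}
M=n-\cyc(\sigma\circ P)+W\bigl(\cyc(\sigma\circ P)-1\bigr).
\end{equation}
\end{itemize}

Between tests, all $\sigma_j$ are the identity. A $\Set$ replaces $s$ identity matchings. A $\Test$ installs $\sigma$, asks one query, and restores the identity matchings. Each operation takes $O(sk)$ edge updates, which are determined by its arguments. Edges common to the old and the new matching are left in place. In the weighted graph we insert before we delete, so it stays connected and has bounded degree. In the open graph we delete first, so it stays a disjoint union of paths.

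We will use that few permutations have many cycles. We have $\sum_{\pi\in S_k}k^{\cyc(\pi)}=k(k+1)\cdots(2k-1)\le4^kk!$. So for fixed $C\ge2$ and large $k$,
\begin{equation}\label{eq:cycles}
\#\{\pi\in S_k:\cyc(\pi)>k/C\}\le4^kk^{-k/C}\,k!\le(k!)^{1-1/(2C)}.
\end{equation}

\subsection{Lower bounds for randomized data structures}\label{sec:apps}

In the three proofs below, $s=\lceil c_0\log k\rceil$. We run a constant number of independent copies of the given data structure and let a test return their majority decision. This lowers the error probability of a test to $10^{-4}$. Note that $\sigma\circ P$ is uniform in $S_k$ when $\sigma$ is uniform in $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Use the weighted graph with $C=5\rho^2$, $k=\max\{\lceil Cn/W\rceil,\lceil n^{1/3}\rceil\}$ and $g=1$. By \eqref{eq:M}, $\sigma\circ P=\id$ implies $M\ge Wk/2$, and $\cyc(\sigma\circ P)\le k/C$ implies $M\le n+Wk/C\le2Wk/C$. Accept if the estimate is at least $Wk/(2\rho)$. A correct estimate accepts in the first case and rejects in the second, because $2\rho/C<1/(2\rho)$. By \eqref{eq:cycles}, we obtain a tester.

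The hard sequence makes $O(Tsk)$ graph operations, and $2^h=\Theta(n/(k^2\log^4n))$. If $k=\lceil Cn/W\rceil$, this is $\Omega(W^2/(n\log^4n))=\Omega(W/\sqrt n)$. Otherwise $h=\Omega(\log n)$. In both cases $h\to\infty$, and Theorem~\ref{thm:test} gives $\Omega(h)=\Omega(\log(W/\sqrt n))$ probes per operation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}(b)]
Use the closed graph with $k=\max\{\lceil5K\rceil,\lceil n^{1/3}\rceil\}$ and $g=1$. Accept if the estimate is at least $3k/4$. This distinguishes $k$ CCs from at most $k/2$, so by \eqref{eq:cycles} we obtain a tester. As before, $2^h=\Theta(n/(k^2\log^4n))$, which gives $h=\Omega(\log(\sqrt n/K))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We may assume $\delta\le1/2$. Use the open graph with $k=\lceil n^{\delta/4}\rceil$, and let $g$ be the smallest power of two with $gsk\ge n^{1-\delta}$. Accept if vertex $1$ of $V_0$ is reported to be connected to vertex $1$ of $V_\Lambda$. For a uniform $\sigma$ these vertices are connected with probability $1/k$, so this is a tester.

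If the update time is $t_u$, the hard sequence costs $O(Tsk\,t_u)+(T/g)n^{1-\delta}=O(Tsk(t_u+1))$. Also $2^h\ge n^{3\delta/4}/\polylog n$. Theorem~\ref{thm:test} gives $t_u=\Omega(\log n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}\label{sec:prooftest}

\subsubsection{Products of permutations}

We use standard facts about a finite group $\mathcal G$ and its irreducible characters $\chi$, of degrees $d_\chi$. We have $|\chi|\le d_\chi$, $\E|\chi|^2=1$, $\sum_\chi d_\chi^2=|\mathcal G|$, and
\begin{equation}\label{eq:regular}
|\mathcal G|\cdot\one[x=\id]=\sum_\chi d_\chi\,\chi(x).
\end{equation}
The characters of $S_k$ and of $\Gamma$ are real.

\begin{lemma}\label{lem:orth}
Let $\mathcal G$ be $S_k$ or $\Gamma$, let $\chi,\psi$ be irreducible characters, and let $x,y\in\mathcal G^\ell$. For a uniform $z\in\mathcal G^\ell$,
\[
\E_z\bigl[\chi(z\circ x)\,\psi(z\circ y)\bigr]=\one[\chi=\psi]\prod_{i=1}^\ell\frac{\chi(x_iy_i^{-1})}{d_\chi}.
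\]
\end{lemma}

\begin{proof}
Let $R$ be a unitary representation with character $\chi$. With indices read cyclically,
\[
\chi(z\circ x)=\sum_{a,b}\prod_iR(z_i)_{a_ib_i}R(x_i)_{b_ia_{i+1}}.
\]
Expand $\psi(z\circ y)=\overline{\psi(z\circ y)}$ in the same way. By Schur orthogonality, the expectation vanishes if $\chi\ne\psi$. If $\chi=\psi$, only terms with the same indices in both expansions survive, each with the factor $d_\chi^{-\ell}$. Their sum is
\[
d_\chi^{-\ell}\sum_{a,b}\prod_iR(x_i)_{b_ia_{i+1}}\overline{R(y_i)_{b_ia_{i+1}}}=d_\chi^{-\ell}\prod_i\operatorname{tr}\bigl(R(x_i)R(y_i)^*\bigr).\qedhere
\]
\end{proof}

A \emph{rectangle} is a set $X\times Y$ with $X,Y\subseteq\Gamma^\ell$. The next lemma says that the interleaved product is spread out on every large rectangle.

\begin{lemma}\label{lem:spread}
Fix $\gamma\in(0,1)$ and let $k$ be large enough in terms of $\gamma$. Let $\alpha,\beta\in\Gamma^\ell$ be independent and uniform. For every rectangle $\mathcal R$ and every $Q\in\Gamma$,
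\[
\Pr[(\alpha,\beta)\in\mathcal R,\ \alpha\circ\beta=Q]\le|\Gamma|^{\gamma/2-1}\Pr[(\alpha,\beta)\in\mathcal R]+|\Gamma|^{-\gamma\ell/16}.
\]
\end{lemma}

\begin{proof}
Replacing $\beta_\ell$ by $\beta_\ell Q^{-1}$, we may assume $Q=\id$. Let $\mathcal R=X\times Y$ and $e_\chi=\E[\one_X(\alpha)\one_Y(\beta)\chi(\alpha\circ\beta)]$. By \eqref{eq:regular}, the left side equals $|\Gamma|^{-1}\sum_\chi d_\chi e_\chi$. Put $D=|\Gamma|^{\gamma/8}$.

The group $S_k$ has at most $2^k$ irreducible characters, so $\Gamma$ has at most $2^{ks}\le|\Gamma|^{\gamma/4}$. Since $|e_\chi|\le d_\chi\Pr[\mathcal R]$, the characters with $d_\chi\le D$ contribute at most $|\Gamma|^{-1+\gamma/4}D^2\Pr[\mathcal R]$. This is the first term.

For the other characters, let $\beta'$ be an independent copy of $\beta$. By Cauchy--Schwarz and Lemma~\ref{lem:orth},
\[
e_\chi^2\le\E_\alpha\Bigl(\E_\beta\one_Y(\beta)\chi(\alpha\circ\beta)\Bigr)^2\le\E_{\beta,\beta'}\prod_{i=1}^\ell\frac{|\chi(\beta_i{\beta_i'}^{-1})|}{d_\chi}\le d_\chi^{-\ell}.
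\]
As $\sum_\chi d_\chi\le|\Gamma|$, they contribute at most $D^{-\ell/2}$. This is the second term.
\end{proof}

The irreducible characters $\chi_\lambda$ of $S_k$ are indexed by the partitions $\lambda$ of $k$. Let $d_\lambda$ be the degree, and let $\lambda_1$ and $\lambda_1'$ be the lengths of the first row and the first column.

\begin{theorem}[Roichman \cite{Roi}]\label{thm:roi}
There are constants $b_0>0$ and $0<q_0<1$ such that, for all $k>4$, all partitions $\lambda$ of $k$ and all $\pi\in S_k$ that move exactly $p$ points,
\[
|\chi_\lambda(\pi)|/d_\lambda\le\max\{q_0,\ \lambda_1/k,\ \lambda_1'/k\}^{\,b_0p}.
\]
\end{theorem}

For $Q\in\Gamma$, let $\mathcal D_Q$ be the uniform distribution on $\{\sigma\in\Gamma:\sigma\circ Q=\id\}$. We show that a test that rejects most inputs can favor only a short list of these distributions.

\begin{lemma}\label{lem:list}
There is a constant $c_0$ such that the following holds for large $k$ and $s\ge c_0\log k$. If $\phi:\Gamma\to\{0,1\}$ has mean at most $1/20$, then at most $|\Gamma|^{7/8}$ elements $Q\in\Gamma$ satisfy $\E_{\sigma\sim\mathcal D_Q}\phi(\sigma)\ge1/2$.
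\end{lemma}

\begin{proof}
For each choice of $\sigma_2,\dots,\sigma_s$, exactly one $\sigma_1$ gives $\sigma\circ Q=\id$. So the density of $\mathcal D_Q$ with respect to the uniform distribution is $\mu_Q(\sigma)=k!\cdot\one[\sigma\circ Q=\id]$. By \eqref{eq:regular} and Lemma~\ref{lem:orth},
\begin{equation}\label{eq:collision}
\E[\mu_Q\mu_{Q'}]=\sum_\lambda d_\lambda^2\prod_{i=1}^s\frac{\chi_\lambda(Q_i{Q_i'}^{-1})}{d_\lambda}.
\end{equation}
Call $Q,Q'$ \emph{far} if $Q_i{Q_i'}^{-1}$ moves at least $k/2$ points for at least $s/2$ indices $i$, and \emph{near} otherwise.

We first bound \eqref{eq:collision} for a far pair. Let $j(\lambda)=k-\max\{\lambda_1,\lambda_1'\}$. By Theorem~\ref{thm:roi}, a permutation $\pi$ that moves at least $k/2$ points has $|\chi_\lambda(\pi)|/d_\lambda\le e^{-cj(\lambda)}$, for an absolute constant $c>0$.

Suppose $\lambda_1=k-j$, and let $\bar\lambda$ be $\lambda$ without its first row. A standard tableau of shape $\lambda$ is determined by the set of entries below the first row and by their relative arrangement. So $d_\lambda\le\binom kjd_{\bar\lambda}$. Summing over $\bar\lambda$, and then treating columns in the same way, gives
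\[
\sum_{\lambda:\,j(\lambda)=j}d_\lambda^2\le2\binom kj^2j!\le2k^{2j}.
\]
If $c_0$ is large enough, every far pair therefore satisfies
\[
\E[\mu_Q\mu_{Q'}]\le2+\sum_{j\ge1}2k^{2j}e^{-cjs/2}\le3 .
\]

For a near pair we use $\E[\mu_Q\mu_{Q'}]\le k!$. At most $2^k\lfloor k/2\rfloor!\le(k!)^{2/3}$ permutations move fewer than $k/2$ points. Hence each $Q$ is near to at most $N=2^s(k!)^{5s/6}$ elements.

Let $\mathcal L$ be the set of elements $Q$ in the statement, assume it is nonempty, and let $\mu$ be the average of $\mu_Q$ over $Q\in\mathcal L$. By Cauchy--Schwarz,
\[
\frac14\le(\E[\phi\mu])^2\le\frac1{20}\E[\mu^2]\le\frac1{20}\Bigl(3+\frac{k!\,N}{|\mathcal L|}\Bigr).
\]
So $|\mathcal L|\le k!\,N\le(k!)^{7s/8}$ for large $k$.
\end{proof}

\subsubsection{From cell probes to rectangles}

Consider a deterministic data structure in a fixed memory state. We run a sequence $A$ of operations that depends only on $\alpha\in\Gamma^\ell$, followed by a sequence $B$ that depends only on $\beta\in\Gamma^\ell$. Then we run a fixed list of \emph{trials}. A trial is an operation that starts from the memory state at the end of $B$ and is cut off if it exceeds a given limit on its probes. Let these limits add up to at most $z$.

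Call the execution \emph{$(a,b)$-cheap} if $A$ and $B$ each make at most $a$ probes, and at most $b$ cells are probed by both. Fix any condition on the outputs of $B$ and of the trials, where being cut off counts as an output. Let $f(\alpha,\beta)=1$ if the execution is $(a,b)$-cheap and meets this condition, and $f(\alpha,\beta)=0$ otherwise.

\begin{lemma}\label{lem:rect}
There are rectangles $\mathcal R_j$ and weights $p_j\ge0$ such that $f=\sum_jp_j\one_{\mathcal R_j}$ and $\sum_jp_j\le2^\kappa$, where $\kappa=4a+3w(b+z)$.
\end{lemma}

\begin{proof}
A \emph{description} $d$ consists of a set $I$ of at most $b$ addresses, a set $Z$ of at most $z$ addresses, a content for each cell in $I\cup Z$, and integers $0\le x,y\le a$. There are at most $2^{2a+3w(b+z)}$ descriptions. For a description $d$ and a set $S$ of addresses, we define a rectangle $\mathcal R_{d,S}$ by two checks.

The check on $\alpha$ runs $A$; let $X$ be the set of cells it probes. It requires that there are at most $a$ probes, that $I\subseteq X$, $|X\setminus I|=x$ and $X\setminus I\subseteq S$, and that the cells in $I\cup Z$ have the described contents at the end of $A$.

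The check on $\beta$ takes the memory state from \emph{before} $A$ and overwrites $I\cup Z$ with the described contents. It runs $B$ and the trials on this memory; let $Y$ be the set of cells probed by $B$. It requires that $B$ makes at most $a$ probes, that $I\subseteq Y$, $|Y\setminus I|=y$ and $(Y\setminus I)\cap S=\emptyset$, that the trials probe exactly the set $Z$, and that the outputs meet the condition.

Suppose both checks pass. Then $Y\setminus I$ is disjoint from $X$, so these cells were not changed by $A$. Thus the memory used by the second check agrees on $Y\cup Z$ with the true memory at the end of $A$, and the second check follows the true execution. It follows that $f(\alpha,\beta)=1$ and that $d$ is the \emph{true} description, the one with $I=X\cap Y$ and with all its other parts read off the true execution.

Conversely, suppose $f(\alpha,\beta)=1$ and $d$ is the true description. Then both checks pass exactly when $S$ contains $X\setminus I$ and avoids $Y\setminus I$. These two sets are disjoint, so a uniformly random $S$ does this with probability exactly $2^{-x-y}$. Therefore
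\[
f=\sum_d2^{x+y}\,\E_S\one_{\mathcal R_{d,S}},
\]
and the total weight is at most $2^{2a}\cdot2^{2a+3w(b+z)}$.
\end{proof}

We now recall two properties of the order of the rounds, both from \cite{PD}. An interval of rounds is \emph{aligned} if its length is a power of two that divides its first index.

First, the positions set in an aligned interval of length $\ell$ form a residue class modulo $T/\ell$. So the positions of two different such intervals alternate. Let $\alpha$ and $\beta$ list the values set in the two intervals, in order of position, and fix all other entries. After multiplying each $\alpha_i$ and each $\beta_i$ by fixed group elements, $P$ becomes $\alpha\circ\beta$ or $\beta\circ\alpha$. This change of variables preserves uniformity and rectangles. Lemmas~\ref{lem:spread} and~\ref{lem:rect} then give, for every $Q\in\Gamma$,
\begin{equation}\label{eq:key}
\E_{\alpha,\beta}\bigl[f\cdot\one[P=Q]\bigr]\le|\Gamma|^{\gamma/2-1}\E_{\alpha,\beta}[f]+2^\kappa|\Gamma|^{-\gamma\ell/16}.
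\end{equation}

Second, call the two halves of an aligned interval of length $2t$ a \emph{$t$-pair}.

\begin{lemma}\label{lem:tree}
Suppose $T$ rounds make $TU$ probes in expectation, and consider any $h'$ powers of two less than $T$. For one of them, $t$, the following holds. A uniformly random $t$-pair makes $2tU$ probes in expectation, and the expected number of cells probed by both of its halves is at most $2tU/h'$.
\end{lemma}

\begin{proof}
Charge a cell probed by both halves of a pair to its first probe in the second half. The previous probe to this cell lies in the first half, and this determines the pair. So no probe is charged twice, and for some $t$ the expected total charge of the $t$-pairs is at most $TU/h'$. The $T/(2t)$ $t$-pairs partition the rounds.
\end{proof}

\subsubsection{Putting it together}

Let a tester make $TU$ probes in expectation on the hard sequence. We may assume $U\le sk\log k$, since otherwise we are done because $h=O(\log k)$. Let $t_0$ be the smallest power of two that is at least $c_1gsk\log^2k$, for a large constant $c_1$. There are at least $h/2$ powers of two between $t_0$ and $T/2$. Let $t$ be the one given by Lemma~\ref{lem:tree}, and put $\ell=t/2$.

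\subparagraph{Choosing a moment.} Choose a uniformly random $t$-pair, and a uniformly random test in its last quarter. Let $A$ be the first half of the pair, and let $B$ be the part of the second half that precedes the chosen test. Let $\alpha$ and $\beta$ be the values set in the first and the third quarter of the pair.

Let $\omega$ consist of the chosen pair and moment, the tester's random string, and the arguments of all operations before that moment other than $\alpha$ and $\beta$. Given $\omega$, the tuples $\alpha,\beta$ are independent and uniform, $A$ depends only on $\alpha$, and $B$ depends only on $\beta$. From now on, $P$ is the product at the chosen moment.

Put
\[
a=20tU,\qquad b=40tU/h,\qquad q=4000gU,\qquad r=\lceil800\ln|\Gamma|\rceil .
\]
By Markov's inequality, the execution is $(a,b)$-cheap with probability at least $4/5$. The chosen test is uniform among $T/(4g)$ tests, so its expected cost is at most $4gU$. It therefore exceeds $q$ probes with probability at most $10^{-3}$.

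\subparagraph{Checking a guess.} For given $\omega,\alpha,\beta$, run $\Test(\sigma)$ at the chosen moment as a trial with limit $q$. Let $\phi(\sigma)=1$ if it accepts or is cut off, and $\phi(\sigma)=0$ otherwise. To check a guess $Q\in\Gamma$ for $P$, we run $r$ trials with uniform arguments and $r$ trials with arguments from $\mathcal D_Q$, all drawn independently. The guess \emph{passes} if
\begin{enumerate}
\item[(i)] the execution is $(a,b)$-cheap,
\item[(ii)] $\phi=1$ on at most $r/40$ of the uniform arguments, and
\item[(iii)] $\phi=1$ on at least $3r/4$ of the arguments from $\mathcal D_Q$.
\end{enumerate}
Let $F(\alpha,\beta,Q)$ be the probability of passing, over the choice of the arguments.

\subparagraph{The true product passes.} We average over $\omega,\alpha,\beta$ as well, and take $Q=P$. A uniform argument has the same distribution as the argument of the chosen test. By (T2) and the choice of $q$, it has $\phi=1$ with probability at most $2\cdot10^{-3}$. By (T1), an argument from $\mathcal D_P$ has $\phi=0$ with probability at most $10^{-3}$. Here we use that the arguments are independent of the tester's random string, and that cutting off a trial can only turn $\phi$ to $1$.

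By Markov's inequality, (ii) fails with probability at most $0.08$ and (iii) with probability at most $0.004$. So we can fix $\omega$ such that
\begin{equation}\label{eq:complete}
\E_{\alpha,\beta}F(\alpha,\beta,P)\ge1/2 .
\end{equation}

\subparagraph{Few guesses pass.} Fix any $\alpha,\beta$. If $\phi$ has mean greater than $1/20$, Hoeffding's inequality shows that (ii) holds with probability at most $e^{-r/800}\le1/|\Gamma|$. Otherwise Lemma~\ref{lem:list} applies. Then for all but $|\Gamma|^{7/8}$ guesses, (iii) holds with probability at most $e^{-r/8}\le1/|\Gamma|$. In both cases,
\begin{equation}\label{eq:sound}
\sum_{Q\in\Gamma}F(\alpha,\beta,Q)\le2|\Gamma|^{7/8}.
\end{equation}

\subparagraph{The bound.} For each $Q$, the function $F(\cdot,\cdot,Q)$ is an average of functions $f$ as in Lemma~\ref{lem:rect}, with $z=2rq$. So it satisfies \eqref{eq:key}. Take $\gamma=1/8$ and sum over $Q$. With \eqref{eq:complete} and \eqref{eq:sound}, we get
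\[
\frac12\le\sum_Q\E_{\alpha,\beta}\bigl[F(\alpha,\beta,Q)\one[P=Q]\bigr]\le2|\Gamma|^{-1/16}+2^\kappa|\Gamma|^{1-\ell/128}.
\]
For large $k$, this yields
\[
4a+3wb+6wrq=\kappa\ge\ell\log|\Gamma|/200 .
\]
Since $U\le sk\log k$, we have $6wrq=O(gsk\log^2k)\cdot\log|\Gamma|$. This is at most $\ell\log|\Gamma|/400$ if $c_1$ is large enough. What remains is
\[
tU(1+w/h)=\Omega(t\log|\Gamma|)=\Omega(tsk\log k).
\]
Both $w$ and $h$ are $O(\log k)$, so $U=\Omega(skh)$. \qed

\subsection{A lower bound for zero-error data structures}

Without errors we can use tests that must be accepted, and no trials are needed. This removes the restriction to long intervals.

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Use the weighted graph with $s=1$, so that $\Gamma=S_k$. Take $C$, $k$ and the acceptance rule from the proof of Theorem~\ref{thm:lower}. Then $\Test(\sigma)$ always accepts if $\sigma P=\id$, and it accepts only if $\cyc(\sigma P)>k/C$. Put $\gamma=1/(2C)$. By \eqref{eq:cycles}, a given $\sigma$ can be accepted for at most $|\Gamma|^{1-\gamma}$ values of $P$.

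Let $g$ be the smallest power of two that is at least $64/\gamma$. We have $T=\Theta(\min\{W,n^{2/3}\})$, so $h'=\log(T/g)=\Omega(\log W)$ if $W_0$ is large enough. Modify the hard sequence so that every test has the argument $\sigma=P^{-1}$, for the current product $P$. Let its expected cost be $TU$, and let $t$ be given by Lemma~\ref{lem:tree} among $g,2g,\dots,T/2$.

Let $A$ and $B$ be the halves of a random $t$-pair, and let $\alpha,\beta\in\Gamma^t$ be the values set in them. Put $a=20tU$ and $b=20tU/h'$. By Markov's inequality and averaging, we can fix the pair, the earlier rounds and the random string so that the execution is $(a,b)$-cheap with probability at least $1/2$ over $\alpha,\beta$.

Now $A$ depends only on $\alpha$, but the $t/g$ test arguments in $B$ depend on both tuples. For each fixed list $\pi\in\Gamma^{t/g}$, let $B_\pi$ be $B$ with these arguments instead. It depends only on $\beta$, and it ends with a test. Let $f_\pi(\alpha,\beta)$ indicate that the execution of $A$ and $B_\pi$ is $(a,b)$-cheap and that its last test accepts. The real execution uses one of these lists and always accepts, so $\sum_\pi\E f_\pi\ge1/2$.

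On the support of $f_\pi$, the final product takes at most $|\Gamma|^{1-\gamma}$ values. Summing \eqref{eq:key} over these values, with $\ell=t$ and $z=0$, gives
\[
\E f_\pi\le|\Gamma|^{-\gamma/2}\E f_\pi+2^\kappa|\Gamma|^{1-\gamma t/16}.
\]
Hence $\E f_\pi\le2^{\kappa+1}|\Gamma|^{1-\gamma t/16}$. Summing over $\pi$ and using $t\ge g\ge64/\gamma$, we obtain
\[
\frac12\le2^{\kappa+1}|\Gamma|^{t/g+1-\gamma t/16}\le2^{\kappa+1}|\Gamma|^{-\gamma t/32}.
\]
So $tU(1+w/h')=\Omega(tk\log k)$. Since $k\ge n^{1/3}$, both $w$ and $h'$ are $O(\log k)$, and therefore $U=\Omega(kh')$. A round consists of $O(k)$ graph operations, which proves the theorem.
\end{proof}

\appendix
\section{Estimating the Number of CCs: Proof of Theorem~\ref{thm:cc}(a)}

Periodic recomputation is not enough here, because there may be $\Theta(n)$ small CCs. We therefore also sample the updates.

By Lemma~\ref{lem:sparse} with $L=1$, we may work on a graph $H$ with at most $N=O(n\log^8n)$ vertices and edges in total, where $N$ is a power of $4$. The updates of $H$ do not depend on the random choices made below. We keep the vertices and edges of $H$ in an array of $N$ slots, some of them empty.

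The \emph{size} of a CC is its number of vertices plus its number of edges. At most $\sqrt N$ CCs have size at least $\sqrt N$, and we ignore them. For $0\le j<J=\log\sqrt N$, let $n_j$ be the number of CCs with size in $[2^j,2^{j+1})$. A truncated search decides in $O(2^j)$ time whether the CC of a given vertex or edge is counted by $n_j$, and if so finds the CC and its size. We maintain an estimate of each $n_j$, together with the sum of these estimates, in two ways.

\begin{enumerate}
\item \emph{Resets.} At the start, and after every $N/2^j$ updates of $H$, set the estimate of $n_j$ to zero and draw $R_j=\lceil N/(J4^j)\rceil$ independent uniform slots. For each slot whose element lies in a CC counted by $n_j$, of size $y$, add $N/(R_jy)$.
\item \emph{Corrections.} At each update, with probability $1/J$, flip one coin for each $j$, where coin $j$ succeeds with probability $2^{-j}$. If it succeeds, compute the change $\eta\in[-2,2]$ of $n_j$ by truncated searches from both endpoints, before and after the update. Add $\eta J2^j$ to the estimate of $n_j$.
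\end{enumerate}

{\bf Correctness.} At any given time, the estimate of $n_j$ is a sum of independent terms with total mean $n_j$. Each term has absolute value at most $2J2^j\le2J\sqrt N$. The terms from the last reset have total variance at most $N^2/(R_j4^j)\le JN$. The corrections since then have total variance at most $(N/2^j)\cdot4J2^j=4JN$. By Bernstein's inequality, the error is $O(\sqrt N\log^2n)$ with high probability. Summing over $j$ gives error $O(\sqrt N\log^3n)=O(\sqrt n\log^7n)$.

{\bf Running time.} The corrections take expected time $O(1+J^{-1}\sum_j(1+2^{-j}2^j))=O(1)$ per update. Resets can be due only once in $\sqrt N$ updates, and their amortized cost is
\[
O\Bigl(\sum_{j<J}\frac{R_j2^j}{N/2^j}\Bigr)=O\Bigl(\sum_{j<J}\Bigl(\frac1J+\frac{4^j}{N}\Bigr)\Bigr)=O(1).
\]
Each update of $G$ causes $O(1)$ amortized updates of $H$, which completes the proof. \qed

\end{document}
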